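\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\normalfont(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spin}{\lie{spin}}
\newcommand{\su}{\lie{su}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\any}{\,\cdot\,}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\mean}{\langle}{\rangle}

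\begin{document}

\title{Complete toric $\Spin(7)$-manifolds have no larger symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a four-torus acting effectively by isometries on a complete
  manifold with holonomy $\Spin(7)$ is the whole identity component of the
  isometry group. This excludes the cohomogeneity-two actions of
  $T^3\times\SU(2)$ left open by Madsen and Swann. It also removes their
  hypotheses that the manifold is simply connected and that the larger group is
  compact and non-Abelian. More generally, if a complete torsion-free
  $\Spin(7)$-structure has continuous symmetry strictly containing $T^4$, then
  its holonomy lies in $G_2$.
\end{abstract}

\maketitle

\section{Introduction}

Most explicit complete metrics of special holonomy have been found by imposing
symmetry. For Abelian groups the model is the Gibbons-Hawking description of
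hyperK\"ahler four-manifolds with a circle action. Madsen \& Swann
\cite{MS-G2,MS-Spin7} used multi-moment maps to develop analogous toric
geometries for holonomy $G_2$, with the group $T^3$, and for holonomy
$\Spin(7)$, with the group $T^4$. In dimension seven, the torus often sits
inside a larger symmetry group. This happens for the metric of Bryant \& Salamon
\cite{BS} on $S^3\times\bR^4$ and for the families of Foscolo, Haskins \&
Nordstr\"om \cite{FHN}; actions of $T^2\times\SU(2)$ are studied by Aslan \&
Trinca \cite{AT}. In dimension eight, the first complete toric examples with
full holonomy were obtained by Cavalleri \cite{Cavalleri}, using analysis on
torus bundles over Calabi-Yau three-folds.

Madsen \& Swann \cite{MS} investigated whether the four-torus can be enlarged.
Their main result \cite[Theorem~4.2]{MS} concerns complete, simply-connected
manifolds with holonomy $\Spin(7)$. It says that a compact, connected,
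non-Abelian symmetry group containing $T^4$ must be finitely covered by
$T^3\times\SU(2)$ and act with cohomogeneity two. They constructed local
geometries with this symmetry, and left open the existence of complete ones
with full holonomy.

In this paper we settle the question. Our conclusion, Theorem~\ref{thm:main},
is that \emph{if $T^4$ acts effectively by isometries on a complete manifold
with holonomy $\Spin(7)$, then $T^4$ is the identity component of the isometry
group}. No assumption is made on the fundamental group, on the asymptotic
geometry, or on compactness of the isometry group. The examples of
\cite{Cavalleri} show that the group $T^4$ does occur.

The proof reduces to three extensions of a central $T^3$: one Abelian, one
nilpotent, and $T^3\times\SU(2)$. In the last case, a conserved quantity and a
maximum principle along the singular orbits show that the stabilisers and
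$\SU(2)$ together fail to generate the group. This already excludes
simply-connected manifolds. For the general statement, we estimate Killing
fields on large balls using comparison geometry, and produce a parallel vector
field. Related rigidity results are due to Belgun, Cort\'es, Freibert \&
Goertsches \cite{BCFG}, for certain solvable actions of cohomogeneity one, and
to Yao \& Zhou \cite{YZ}, for $G_2$-manifolds whose $T^3$-orbits have constant
volume.

The estimates for Killing fields are in \S\ref{sec:sym}. They are applied to
the Abelian and nilpotent cases in \S\ref{sec:nil}, and to $T^3\times\SU(2)$ in
\S\ref{sec:two}. In \S\ref{sec:main} we deduce the main theorem and note a
consequence for $G_2$-manifolds.

\section{Symmetries of complete $\Spin(7)$-manifolds}
\label{sec:sym}

Throughout, $M$ is a connected eight-manifold with a closed four-form $\Phi$
which at each point is given by
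\begin{equation}
  \label{eq:Phi}
  \begin{split}
    \Phi={}&e^{0123}-(e^{01}+e^{23})\wedge(e^{45}+e^{67})
    -(e^{02}+e^{31})\wedge(e^{46}+e^{75})\\
    &-(e^{03}+e^{12})\wedge(e^{47}+e^{56})+e^{4567}
  \end{split}
\end{equation}
in some \emph{adapted} basis $e_0,\dots,e_7$. The metric $g$ making such bases
orthonormal is Ricci-flat and has $\nabla\Phi=0$, see Besse \cite{Besse}. We
assume that $g$ is complete.

A \emph{symmetry} is a vector field $Y$ with $L_Y\Phi=0$. Symmetries are
complete Killing fields, they form a finite-dimensional Lie algebra, and
$\nabla Y\in\spin(7)$ at each point. Bochner's formula reads
$\Delta\abs{Y}^2=2\abs{\nabla Y}^2$. Thus $\abs{Y}^2$ is subharmonic, and a
symmetry of constant length is parallel.

\subsection{Pointwise identities}

The group $\Spin(7)$ is transitive on orthonormal triples in $\bR^8$. The
stabilisers of one, two and three independent vectors are $G_2$, $\SU(3)$ and
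$\SU(2)$, acting on $\bR+\bR^7$, $\bR^2+\bC^3$ and $\bR^4+\bC^2$. In particular,
the kernel of a non-zero element of $\spin(7)$ has dimension at most four.

Transitivity on three-planes, and hence on five-planes, reduces the following
identities to inspection of \eqref{eq:Phi}:
\begin{gather}
  \abs{\Phi(Y_1,Y_2,Y_3,\any)}=\abs{Y_1\wedge Y_2\wedge Y_3},\notag\\
  \label{eq:five}
  \abs[\Big]{\sum_{i=1}^5(-1)^i\Phi(Y_1,\dots,\widehat{Y_i},\dots,Y_5)\,Y_i}
  =\abs{Y_1\wedge\dots\wedge Y_5}.
\end{gather}
For $A\in\spin(7)$, regarded as a two-form, Schur's lemma and the example
$A=e^{45}-e^{67}$ give
\begin{equation}
  \label{eq:21}
  \sum_{p,q}\Phi(\any,\any,e_p,e_q)A(e_p,e_q)=-2A.
\end{equation}

For symmetries $Y_1,\dots,Y_4$, Cartan's formula expresses the differential of
$\Phi(Y_1,\dots,Y_4)$ as a signed sum of the forms
$\Phi([Y_i,Y_j],Y_k,Y_l,\any)$. So this function is constant when the $Y_i$
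commute. If $U$ and $U'$ commute with each other and with $X$ and $X'$, then
\begin{equation}
  \label{eq:Cartan}
  d\bigl(\Phi(U,U',X,X')\bigr)=-\Phi(U,U',[X,X'],\any).
\end{equation}
Commuting symmetries also satisfy
\begin{equation}
  \label{eq:comm}
  \nabla_UU'=\nabla_{U'}U=-\tfrac12\nabla\bigl(g(U,U')\bigr).
\end{equation}
This vector is orthogonal to each symmetry that commutes with $U$ and $U'$.

The symbol $\lie t$ will always denote a three-dimensional Abelian algebra of
symmetries. Given a basis $U_1,U_2,U_3$, we write $\vol_{\lie t}$ for the dual
volume form on $\lie t$ and put
\begin{equation*}
  \tau=\Phi(U_1,U_2,U_3,\any),\qquad h=\abs{\tau}=\abs{U_1\wedge U_2\wedge U_3}.
\end{equation*}
The form $\tau$ is closed; it is locally the differential of a multi-moment map.
It is also coclosed: by \eqref{eq:21}, its divergence is a multiple of the
cyclic sum of the terms $g(\nabla_{U_2}U_1,U_3)$, and these vanish.

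\subsection{Growth on large balls}

Fix $p\in M$. Write $B_R$ for the ball of radius $R$ about $p$, and
$\mean{f}_R$ for the mean of $f$ over $B_R$. We use the Bishop-Gromov inequality
freely. We also need the following facts, which hold with universal constants on
complete eight-manifolds of non-negative Ricci curvature.
\begin{enumerate}[label=\normalfont(R\arabic*)]
\item\label{R:seg} The segment inequality \cite[Theorem~2.11]{CC}. For
  $f\geqslant0$ and $A_1,A_2\subset B_R$, with $\gamma_{xy}$ a minimising
  geodesic from $x$ to $y$,
  \[
    \int_{A_1\times A_2}\Bigl(\int_{\gamma_{xy}}f\Bigr)dx\,dy
    \leqslant CR\,(\vol A_1+\vol A_2)\int_{B_{2R}}f .
  \]
\item\label{R:Poin} The Poincar\'e inequality \cite{Buser}:
  $\mean{\abs{f-\mean{f}_R}}_R\leqslant CR\mean{\abs{\nabla f}}_R$.
\item\label{R:mean} If $f\geqslant0$ is subharmonic, then
  $\sup_{B_{R/2}}f\leqslant C\mean{f}_R$, see \cite{LS}.
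\item\label{R:grad} If $f\geqslant0$ is harmonic on $B_{2R}$, then
  $\abs{\nabla f}\leqslant Cf(p)/R$ on $B_R$, see \cite{CY}.
\item\label{R:Li} If $f$ is smooth, bounded and subharmonic, then
  $\mean{f}_R\to\sup f$ as $R\to\infty$, see \cite{Li}. Hence
  $R^2\mean{\Delta f}_R\to0$, as one sees by integrating against the cut-off
  functions of \cite[Theorem~6.33]{CC}, whose Laplacians are bounded by $C/R^2$.
\end{enumerate}

We say that a property holds \emph{on all but $\eps$ of $B_R$} if it fails on a
set of volume at most $\eps\vol B_R$. A function \emph{tends to $a$ in measure}
if, for each $\eps>0$ and all large $R$, it is within $\eps$ of $a$ on all but
$\eps$ of $B_R$.

For a symmetry $Y$, put $N_R(Y)=\sup_{B_R}\abs{Y}$. This is a non-decreasing
family of norms. We call a vector space $\lie h$ of symmetries
\emph{non-collapsed} if for each $\eps>0$ there is a $c_\eps>0$ such that, for
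all large $R$, the property
\begin{equation}
  \label{eq:nc}
  \abs{Y}(x)\geqslant c_\eps N_R(Y)\quad\text{for all $Y\in\lie h$}
\end{equation}
holds on all but $\eps$ of $B_R$.

Let $\lie a$ be an Abelian algebra of symmetries. Consider a point $x$ where
$\lie a\cdot x\subset T_xM$ has maximal dimension, and suppose $U\in\lie a$
vanishes at $x$. Then $(\nabla U)_x$ is zero on $\lie a\cdot x$ by
\eqref{eq:comm}, and its image lies in $\lie a\cdot x$ by maximality. Being
skew, it is zero, so $U=0$. As $g$ is analytic, evaluation $\lie a\to T_xM$ is
therefore injective on an open set $M_{\lie a}$ of full measure. For
$x\in M_{\lie a}$, define
\begin{equation*}
  E_{\lie a}(x)=\sum_i\abs{\nabla U_i}^2(x),
\end{equation*}
where $U_1,\dots,U_k$ is a basis of $\lie a$ that is orthonormal at $x$. Thus
$\abs{\nabla U}\leqslant E_{\lie a}^{1/2}\abs{U}$ for all $U\in\lie a$.

\begin{lemma}
  \label{lem:energy}
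  There is a universal constant $C$ with $\mean{E_{\lie a}}_R\leqslant C/R^2$.
\end{lemma}

\begin{proof}
  Fix a basis of $\lie a$. Put $\Lambda_j=\log\abs{U_1\wedge\dots\wedge U_j}$
  and $\Lambda=\sum_{j=1}^k\Lambda_j$. A triangular change of basis alters
  these functions by constants, so we may compute at $x\in M_{\lie a}$ with the
  $U_i$ orthonormal at $x$. Then
  $\abs{\nabla\Lambda}\leqslant CE_{\lie a}^{1/2}$. Write $A_i=(\nabla U_i)_x$,
  and let $H_j$ be the orthogonal complement of $U_1,\dots,U_j$ in $T_xM$. From
  $\Delta g(U_a,U_b)=2g(\nabla U_a,\nabla U_b)$ and \eqref{eq:comm}, we get the
  Kaluza-Klein identity
  \begin{equation}
    \label{eq:KK}
    \Delta\Lambda_j=\sum_{a\leqslant j}\abs{A_a}^2
    -2\sum_{a,b\leqslant j}\abs{A_aU_b}^2
    =\sum_{a\leqslant j}\abs[\big]{A_a|_{H_j\times H_j}}^2 .
  \end{equation}

  Suppose that elements $A_a\in\spin(7)$ with $A_aU_b=A_bU_a$ make the last
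  expression zero for every $j$. If $A_1=\dots=A_{j-1}=0$, then $A_j$ kills
  $U_1,\dots,U_{j-1}$, so as a two-form it vanishes on the hyperplane
  $U_j^\perp$. Its rank is then at most two, so $A_j=0$. By induction all the
  $A_j$ vanish. Homogeneity and compactness of the space of orthonormal frames
  now give a universal $c>0$ with $\Delta\Lambda\geqslant cE_{\lie a}$.

  Let $\phi$ be a cut-off function on $B_{2R}$, equal to $1$ on $B_R$, with
  $\abs{\nabla\phi}\leqslant2/R$. Let $\psi\colon\bR\to[0,1]$ be smooth,
  non-decreasing and zero near $-\infty$. Since $\Lambda\to-\infty$ at
  $M\setminus M_{\lie a}$, the function $\phi^2\psi(\Lambda)$ has compact
  support in $M_{\lie a}$. Integrating by parts and discarding the term
  containing $\psi'$, we find
  \begin{equation*}
    c\int\phi^2\psi(\Lambda)E_{\lie a}
    \leqslant C\int\phi\,\psi(\Lambda)\abs{\nabla\phi}E_{\lie a}^{1/2}.
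  \end{equation*}
  Now apply the Cauchy-Schwarz inequality and let $\psi$ increase to $1$.
\end{proof}

\begin{proposition}
  \label{prop:nc}
  Every Abelian algebra of symmetries is non-collapsed, with universal
  constants $c_\eps$ valid for all $R>0$. Every symmetry satisfies
  $N_{2R}(Y)\leqslant CN_R(Y)$ with $C$ universal, and so has polynomial growth.
\end{proposition}

\begin{proof}
  For $x,y\in M_{\lie a}$, let $D(x,y)$ be the maximum of
  $\abs[\big]{\log\abs{U}(x)-\log\abs{U}(y)}$ over non-zero $U\in\lie a$. Then
  $D(x,y)\leqslant\int_{\gamma_{xy}}E_{\lie a}^{1/2}$, the integral being
  infinite if the geodesic leaves $M_{\lie a}$. By \ref{R:seg} and
  Lemma~\ref{lem:energy}, there is a $y$ with $\mean{D(\any,y)}_{2R}\leqslant C$.

  Suppose $\abs{U}(y)=1$. The function $\max(\log\abs{U},0)$ is subharmonic by
  \eqref{eq:KK}, and is at most $D(\any,y)$. So \ref{R:mean} gives
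  $N_R(U)\leqslant C$. Hence
  \begin{equation*}
    N_R(U)\leqslant C\abs{U}(y)\leqslant Ce^{D(x,y)}\abs{U}(x)
    \quad\text{for all $U\in\lie a$,}
  \end{equation*}
  and \eqref{eq:nc} follows from Chebyshev's inequality. For the last claim,
  apply \eqref{eq:nc} to $\bR Y$ on $B_{2R}$, with $\eps$ so small that it must
  hold somewhere in $B_R$.
\end{proof}

For $\lie a=\lie t$, put $h_R=\sup_{B_R}h$. Taking determinants in
\eqref{eq:nc}, we obtain in the same way
\begin{equation}
  \label{eq:h}
  h\geqslant c_\eps^3h_R\ \text{on all but $\eps$ of $B_R$},\qquad
  h_{2R}\leqslant Ch_R.
\end{equation}

The next result describes symmetries that minimise the supremum norm.

\begin{proposition}
  \label{prop:orth}
  Let $\lie h$ be non-collapsed, and let $U$ be a bounded symmetry commuting
  with $\lie h$. Suppose that $m=\sup_M\abs{U}$ satisfies
  $m\leqslant\sup_M\abs{U+Y}$ for all $Y\in\lie h$. Then $\abs{U}$ tends to $m$
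  in measure, and the orthogonal projection of $U$ to $\lie h\cdot x$ tends to
  zero in measure.
\end{proposition}

\begin{proof}
  By \ref{R:Li}, we have $\mean{\abs{U}^2}_R\to m^2$ and
  $R^2\mean{\abs{\nabla U}^2}_R\to0$. The first limit gives the first claim. For
  $Y\in\lie h$ with $N_R(Y)\leqslant1$, equation \eqref{eq:comm} gives
  $\abs{\nabla (g(U,Y))}\leqslant2\abs{\nabla U}$ on $B_R$. Put
  $a_R(Y)=\mean{g(U,Y)}_R$. Then \ref{R:Poin} shows that
  $\mean{\abs{g(U,Y)-a_R(Y)}}_R\to0$, uniformly in such $Y$.

  We claim that $a_R(Y)\to0$ uniformly too. Otherwise there are $R_j\to\infty$
  and $Y_j$ with $N_{R_j}(Y_j)\leqslant1$ and $a_{R_j}(Y_j)\to a\ne0$. Passing
  to a subsequence, we have $Y_j\to Y\in\lie h$. On $B_{R_j}$,
  \begin{equation*}
    \bigl(\abs{U-aY_j}^2-m^2+a^2\bigr)_+\leqslant2\abs{a}\,\abs{g(U,Y_j)-a}.
  \end{equation*}
  The left-hand side is subharmonic, so by \ref{R:mean} its supremum over
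  $B_{R_j/2}$ tends to zero. Thus $\abs{U-aY}^2\leqslant m^2-a^2$ on $M$,
  contrary to the hypothesis.

  Choose a basis of $\lie h$ in the unit ball of $N_R$ with maximal determinant.
  All elements of that ball then have coefficients in $[-1,1]$. Applying the
  above to the basis vectors, we see that $\max_{N_R(Y)\leqslant1}\abs{g(U,Y)}$
  has mean over $B_R$ tending to zero. The second claim now follows from
  \eqref{eq:nc}.
\end{proof}

\section{Abelian and nilpotent extensions}
\label{sec:nil}

We first consider two algebras of dimension five. In both cases the volume of
the orbits is controlled by \eqref{eq:five}.

\begin{proposition}
  \label{prop:abelian}
  If $M$ has a five-dimensional Abelian algebra $\lie a$ of symmetries, then
  $\lie a$ contains four linearly independent parallel vector fields.
\end{proposition}

\begin{proof}
  Take $p\in M_{\lie a}$ and a basis $Y_1,\dots,Y_5$ of $\lie a$. The
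  coefficients in \eqref{eq:five} are constant, so there is a non-zero
  $Z\in\lie a$ with $\abs{Z}=\abs{Y_1\wedge\dots\wedge Y_5}$ on $M$. For
  $x\in M_{\lie a}$, define a positive definite quadratic form on $\lie a/\bR Z$
  by
  \begin{equation*}
    Q_x[Y]=\min_{t\in\bR}\abs{Y+tZ}^2(x).
  \end{equation*}
  Its determinant is a fixed multiple of
  $\abs{Y_1\wedge\dots\wedge Y_5}^2/\abs{Z}^2$, so is independent of $x$.

  Given $R$, choose $x\in B_R$ satisfying \eqref{eq:nc} with $\eps=1/2$. Then
  $Q_x\geqslant cQ_p$. Equality of the determinants gives $Q_x\leqslant CQ_p$,
  and hence $\min_tN_R(Y+tZ)^2\leqslant CQ_p[Y]$, with $C$ independent of $R$.
  Taking a limit of minimisers, we see that each class $[Y]$ contains a bounded
  field. Let $U$ minimise $\sup_M\abs{U}$ in the class, and call the minimum
  $m[Y]$.

  Proposition~\ref{prop:orth}, with $\lie h=\bR Z$, says that $Q_x[Y]$ tends to
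  $m[Y]^2$ in measure. For any finite set of classes, these limits are attained
  along a common sequence of points. Thus $m^2$ is a quadratic form with the
  same determinant as the $Q_x$. But $Q_x\leqslant m^2$ for every $x$, so
  $Q_x=m^2$. Therefore
  \begin{equation*}
    m[Y]^2=Q_x[Y]\leqslant\abs{U}^2(x)\leqslant m[Y]^2 .
  \end{equation*}
  So $U$ has constant length, and every class contains a parallel field.
\end{proof}

\begin{proposition}
  \label{prop:heis}
  There are no symmetries $X_1,X_2$ that commute with $\lie t$ and satisfy
  $\tau(X_1)=0=\tau(X_2)$ and $0\ne[X_1,X_2]\in\lie t$.
\end{proposition}

\begin{proof}
  Suppose otherwise. Put $Z=[X_1,X_2]$ and take $p\in M_{\lie t}$. Define
  $W\colon M\to\lie t$ by $\vol_{\lie t}(W,U,U')=\Phi(U,U',X_1,X_2)$ for
  $U,U'\in\lie t$. Equation \eqref{eq:Cartan} gives $dW=-Z\otimes\tau$. Hence
  $W=W_0-sZ$, where $W_0=W(p)$ and $s$ is a function with $ds=\tau$ and
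  $s(p)=0$. This function is harmonic, and $\abs{\nabla s}=h$.

  Given $x\in M_{\lie t}$, choose $Y_a\in X_a+\lie t$ orthogonal to
  $\lie t\cdot x$ at $x$. By \eqref{eq:five}, at $x$ we have
  \begin{equation*}
    h\abs{Y_1\wedge Y_2}=\abs{W_0-sZ}\leqslant\abs{W_0}+\abs{s}\abs{Z}.
  \end{equation*}
  Since $Z^\flat$ is invariant under $Y_1$ and $Y_2$, we also have
  $dZ^\flat(Y_1,Y_2)=g(Z,[Y_1,Y_2])=\abs{Z}^2$. So
  $\abs{Z}\leqslant2E_{\lie t}^{1/2}\abs{Y_1\wedge Y_2}$, and therefore
  \begin{equation}
    \label{eq:heis}
    h\leqslant2E_{\lie t}^{1/2}\bigl(\abs{s}+\abs{W_0}/\abs{Z}\bigr).
  \end{equation}

  Fix a small $\eps>0$. On all but $\eps$ of $B_{3R}$, we have
  $\abs{U}(x)\geqslant c_\eps\abs{U}(p)$ for all $U\in\lie t$. At such points
  the eigenvalues of the Gram matrix of $\lie t$ are bounded below, so the
  largest is at most $C_\eps h^2$. Thus
  $\abs{W_0}/\abs{Z}\leqslant C_\eps h_R$ there, and this is at most
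  $\eps Rh_R$ once $R$ is large. Consider
  \begin{equation*}
    f=\log\Bigl(\eps+\frac{\max(s,0)}{Rh_R}\Bigr).
  \end{equation*}
  By \eqref{eq:heis}, $\abs{\nabla f}\leqslant2E_{\lie t}^{1/2}$ on all but
  $\eps$ of $B_{3R}$. By \eqref{eq:h}, $\abs{\nabla f}\leqslant C/(\eps R)$ on
  the whole ball. Lemma~\ref{lem:energy} and \ref{R:Poin} give
  \begin{equation}
    \label{eq:osc}
    \mean[\big]{\abs{f-\mean{f}_{3R}}}_{3R}\leqslant C
  \end{equation}
  for large $R$, with $C$ independent of $\eps$.

  On the other hand, apply \ref{R:grad} to $\sup_{B_{2R}}s-s$ and to
  $s-\inf_{B_{2R}}s$. This gives points of $B_{2R}$ where $s\geqslant cRh_R$ and
  where $s\leqslant-cRh_R$. As $\abs{\nabla s}\leqslant Ch_R$ on $B_{3R}$, there
  are two balls of radius $c'R$ in $B_{3R}$, with $f\geqslant\log(c/2)$ on one
  and $f=\log\eps$ on the other. The constants $c$ and $c'$ are universal, so
  this contradicts \eqref{eq:osc} for small $\eps$.
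\end{proof}

\section{Cohomogeneity two}
\label{sec:two}

In this section, $G$ is a finite quotient of $T^3\times\SU(2)$ that acts
effectively on $M$ and preserves $\Phi$. We identify $\lie g=\lie t+\su(2)$ with
an algebra of symmetries, and will show that $\lie t$ contains a non-zero
parallel field.

Fix a Euclidean norm $\norm{\any}$ on $\lie t$. On $\su(2)$, use the invariant
norm and orientation for which oriented orthonormal bases satisfy
$[X_1,X_2]=X_3$ cyclically. For $X\in\su(2)$, the function $\tau(X)$ is constant.
This defines an invariant linear form on $\su(2)$, which must be zero. Thus
$\tau$ vanishes on the orbits of $G$.

The existence of a parallel element of $\lie t$ may be checked on a cover. The
action lifts to the cover whose fundamental group is the image of
$\pi_1(G)\to\pi_1(M)$, so we assume from now on that this map is onto. Since
$\pi_1(M)$ surjects onto the fundamental group of $\Sigma=M/G$, see Bredon
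\cite[II.6]{Bredon}, the space $\Sigma$ is then simply connected.

\subsection{The orbit space}

We need the singular orbits described in \cite[\S4.1]{MS}; compare \cite{AT} for
$G_2$. Let us recall the argument. If $T^4$ acts effectively, preserving $\Phi$,
and $\Phi$ vanishes on its orbits, then its stabilisers are connected and of
dimension at most two \cite[Lemma~2.2]{MS-Spin7}. This applies to each maximal
torus of $G$. Every element of $G$ lies in such a torus, so each stabiliser
$K\leqslant G$ is connected and has rank at most two.

A non-zero $\lie k$ cannot lie in $\lie t$. Indeed, it would fix the tangent
space to the orbit, giving either a circle fixing $\bR^5$ or a two-torus fixing
$\bR^4$. There remain four cases, in which $u,w\in\lie t$, $w\ne0$, and
$X\in\su(2)$ is a unit vector. The representations follow from the fact that $K$
fixes $\lie t\cdot x$.
\begin{enumerate}
\item\label{k1} $\lie k=\bR(u+X)$, with slice $\bR+\bC$.
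\item\label{k2} $\lie k=\bR w+\bR(u+X)$. Here $K$ acts on $T_xM=\bR^2+\bC^3$ as
  the maximal torus of $\SU(3)$, and the slice is the sum $\bC^2$ of two
  coordinate axes.
\item\label{k3} $\lie k=\su(2)$, with slice $\bR+\bC^2$.
\item\label{k4} $\lie k=\bR w+\su(2)$. Here $K$ acts on the slice $\bC^3$ as
  $\mathrm U(2)\subset\SU(3)$.
\end{enumerate}

So $G$ acts freely on an open set $M_0$ whose complement has codimension at
least two, and $\Sigma$ is a surface with interior $\Sigma_0=M_0/G$. Its
boundary consists of open \emph{edges}, of types \ref{k1} and \ref{k3}, and
isolated \emph{vertices}, of types \ref{k2} and \ref{k4}. The slices show that
the stabiliser algebra at a vertex is spanned by stabiliser algebras of points
over the two adjacent edges.

By Cheeger \& Gromoll \cite{CG}, either $M$ has exactly one end, or it is
compact, or it is the product of $\bR$ with a compact manifold. In the last two
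cases all Killing fields are parallel, and so commute. Hence $M$ and $\Sigma$
have exactly one end. Being simply connected, $\Sigma$ is homeomorphic to a plane
or to a closed half-plane.

\begin{proposition}
  \label{prop:xi}
  There is a non-zero $\xi\in\lie g^*$ that vanishes on $\su(2)$ and on every
  stabiliser algebra.
\end{proposition}

\begin{proof}
  It suffices to show that the vectors $u$ belonging to edges of type \ref{k1}
  do not span $\lie t$. Define $L\in\lie t^*$ and an equivariant family of
  linear maps $\mu_x\colon\su(2)\to\lie t$ by
  \begin{gather*}
    L(U)=\Phi(U,X_1,X_2,X_3),\\
    \vol_{\lie t}\bigl(\mu([X,X']),U,U'\bigr)=\Phi(U,U',X,X').
  \end{gather*}
  The function $L(U)$ is constant by Cartan's formula, since the bracket of any
  two of the $X_a$ is proportional to the third.

  Suppose $u+X$ vanishes at $x$. Equivariance implies that $\mu_x$ is zero on
  $X^\perp$. So $\mu$ has rank at most one on singular orbits, and is zero for
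  types \ref{k3} and \ref{k4}. Taking $X_3=X$, we also find
  \begin{equation}
    \label{eq:L}
    L(U)=-\vol_{\lie t}(\mu_x(X),U,u).
  \end{equation}
  In particular $L(u)=0$, which proves the result when $L\ne0$.

  Assume then that $L=0$, so \eqref{eq:L} says $\mu_x(X)\wedge u=0$. At a point
  of type \ref{k1}, the vector $\tau^\sharp$ is non-zero and spans the trivial
  summand of the slice. Its integral curve covers the edge and has constant
  stabiliser. Along this curve \eqref{eq:Cartan} gives $d\mu(X)=u\otimes\tau$.
  If $u=0$, then $\mu(X)$ is constant. If $u\ne0$, then $\mu(X)=su$ with $s$
  strictly monotone.

  The image of $\mu$ and the operator norm $\norm{\mu}$ are $G$-invariant. By
  the above and continuity, the image is a fixed line on each component of
  $\{\mu\ne0\}\subset\partial\Sigma$, and each $u$ lies on one of these lines.
  We will show that no component is relatively compact. As $\partial\Sigma$ is
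  empty or homeomorphic to $\bR$, there are then at most two lines, and the
  result follows.

  On a relatively compact component, $\norm{\mu}$ attains a positive maximum. If
  it does so on an edge, then $u=0$ and $\norm{\mu}$ is constant along that
  edge. So the maximum is attained at a vertex, necessarily of type \ref{k2}.
  Let $x$ lie over this vertex and put $b=\mu_x(X)\ne0$. Applying \eqref{eq:L}
  to $u+X$ and to $u+w+X$ gives $u,w\in\bR b$. Hence $X\in\lie k$.

  Choose $U,U'\in\lie t$ with $\vol_{\lie t}(b,U,U')=1$, and set
  $f=\vol_{\lie t}(\mu(X),U,U')$. At singular points near $x$ we have
  $\mu(X)=fb$, so $f\leqslant1=f(x)$ there. Now $df=-\Phi(U,U',X,\any)$ vanishes
  at $x$, and the Hessian of $f$ at $x$ is
  \begin{equation*}
    z\mapsto-\Phi(U,U',\nabla_zX,z).
  \end{equation*}
  The vectors $U,U'$ span the summand $\bR^2$ of $T_xM=\bR^2+\bC^3$, so
  $\Phi(U,U',\any,\any)$ is a non-zero multiple of the K\"ahler form of $\bC^3$.
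  Also, $(\nabla X)_x$ is a non-zero diagonal element of $\su(3)$. The Hessian is
  therefore $\sum_ja_j\abs{z_j}^2$, where the $a_j$ sum to zero and do not all
  vanish. Some $a_j$ is positive. The corresponding axis is fixed by a circle in
  $K$, so it exponentiates to singular points, at which $f>1$ near $x$. This is
  a contradiction.
\end{proof}

The last step is a form of the zero-tension condition of \cite{MS-Spin7}.

Fix such a $\xi$. On each tubular neighbourhood $G\times_KV$, pull back the
invariant one-form on $G/K$ defined by $\xi$. An invariant partition of unity
then gives an invariant one-form $\alpha_0$ on $M$ with $\alpha_0(Y)=\xi(Y)$ for
$Y\in\lie g$. The form $d\alpha_0$ is basic. By Koszul \cite{Koszul}, basic forms
compute the real cohomology of $\Sigma$, and $H^2(\Sigma)=0$. Subtracting a basic
form, we obtain a smooth invariant one-form $\alpha$ with
\begin{equation}
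  \label{eq:alpha}
  d\alpha=0,\qquad\alpha(Y)=\xi(Y)\quad\text{for all $Y\in\lie g$.}
\end{equation}

\begin{remark}
  The form $\alpha$ has non-zero period on the orbits of some circle in $T^3$.
  So no complete, simply-connected $M$ admits an almost effective action of
  $T^3\times\SU(2)$ preserving $\Phi$. This disposes of the case left open in
  \cite{MS}.
\end{remark}

\subsection{The size of the orbits}

From now on, constants may depend on $M$, the action, $\alpha$ and $p$, but not
on $R$. We take $R$ large; in particular $G\cdot\overline{B_R}\subset B_{2R}$.
Write $E=E_{\lie t}$, and let
\begin{equation*}
  v=\abs{U_1\wedge U_2\wedge U_3\wedge X_1\wedge X_2\wedge X_3}.
\end{equation*}
This invariant function is proportional to the volume of the principal orbits,
and vanishes exactly over $\partial\Sigma$.

For $x\in M_0$ and $X\in\su(2)$, let $\hat X$ be the component of $X(x)$
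orthogonal to $\lie t\cdot x$. Let $\ell_1\geqslant\ell_2\geqslant\ell_3>0$ be
the singular values of $X\mapsto\hat X$, and put
\begin{equation}
  \label{eq:lambda}
  \lambda=\frac{\ell_1}{\ell_2\ell_3}+\frac{\ell_2}{\ell_3\ell_1}
  +\frac{\ell_3}{\ell_1\ell_2}\geqslant\frac2{\ell_3}.
\end{equation}
Finally, let $\theta$ be the one-form on $M_0$ that agrees with $\alpha$ on the
orbits and vanishes on their normal spaces. Thus
\begin{equation*}
  \abs{\theta}(x)=\max\{\xi(Y):Y\in\lie g,\ \abs{Y}(x)=1\},
\end{equation*}
and $d\theta$ is a basic two-form.

\begin{lemma}
  \label{lem:frame}
  On $M_0$ there is an invariant unit vector field $n$, normal to the orbits,
  with
  \begin{equation}
    \label{eq:n}
    n(\log v)=\tfrac12\lambda,\qquad\Div(hn)=\tfrac12h\lambda.
  \end{equation}
  Moreover, for every $U\in\lie t$,
  \begin{equation}
    \label{eq:dtheta}
    \abs{d\theta}\leqslant CE^{1/2}\abs{\theta-U^\flat}.
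  \end{equation}
\end{lemma}

\begin{proof}
  Fix $x\in M_0$. Take the $U_i$ orthonormal at $x$, and an adapted basis with
  $e_i=U_i(x)$ for $i=1,2,3$. Then $\tau=-e^0$ at $x$, so $e_0$ is normal to the
  orbit. The subgroup $\SO(4)\subset G_2$ that preserves the span of
  $e_1,e_2,e_3$ acts in the standard way on the span of $e_4,\dots,e_7$. So after
  rotating the bases $U_i$ and $X_a$, we may assume $\hat X_a=\ell_ae_{4+a}$. Put
  $n=e_4$.

  Consider the functions $P_{ia}=\Phi(U_j,U_k,X_b,X_c)$, with $(ijk)$ and
  $(abc)$ cyclic. From \eqref{eq:Phi} and \eqref{eq:Cartan}, at $x$ we have
  \begin{equation}
    \label{eq:P}
    P_{ia}=-\delta_{ia}\ell_b\ell_c,\qquad n(P_{ia})=-\delta_{ia}\ell_a.
  \end{equation}
  So $\abs{\det P}=v^2$ at $x$. Both sides scale in the same way under a change
  of basis of $\lie t$, and are unchanged by rotating the $X_a$. The identity
  therefore holds on all of $M_0$, and \eqref{eq:P} gives $n(\log v^2)=\lambda$.

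  It follows that $n$ is the unique unit normal that is orthogonal to
  $\tau^\sharp$ and has $n(v)>0$. So it is smooth and invariant. On the surface
  $\Sigma_0$, the field $hn$ is dual to $\pm{*}\tau$, and hence divergence-free.
  Its divergence on $M_0$ is then $h\,n(\log v)$. This proves \eqref{eq:n}.

  Next, choose $Y\in\lie g$ with $Y^\flat=\theta$ at $x$. Both one-forms
  annihilate the normal distribution, so
  $d\theta(e_0,e_4)=dY^\flat(e_0,e_4)=2g(\nabla_{e_0}Y,e_4)$. We have
  $\Phi(e_0,e_4,\any,\any)=e^{15}+e^{26}+e^{37}$. Thus \eqref{eq:21} and
  \eqref{eq:comm} give
  \begin{equation*}
    g(\nabla_{e_0}Y,e_4)=-\sum_ag(\nabla_{U_a}Y,e_{4+a})
    =-\sum_ag(\nabla_YU_a,e_{4+a}).
  \end{equation*}
  As $\nabla_UU_a$ is normal to the orbit, we may replace $Y$ by $Y-U$ in the
  last sum. This yields \eqref{eq:dtheta}.
\end{proof}

\begin{lemma}
  \label{lem:size}
  For large $R$, the following hold.
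  \begin{enumerate}
  \item\label{s1} $\lambda\leqslant C_\eps/R$ on all but $\eps$ of $B_R$.
  \item\label{s2} $N_R(X)\leqslant CR\norm{X}$ for $X\in\su(2)$, and
    $\lambda\geqslant c/R$ on $B_R\cap M_0$.
  \item\label{s3} The algebra $\lie g$ is non-collapsed.
  \item\label{s4} The bounded components of $M\setminus G\cdot\overline{B_R}$
    lie in $B_{CR}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{s1} The field $hn$ is locally bounded on $M$, and $M\setminus M_0$ has
  codimension at least two. We may therefore integrate the second identity in
  \eqref{eq:n} against a cut-off function. This gives
  $\mean{h\lambda}_R\leqslant Ch_{2R}/R$, and the claim follows from
  \eqref{eq:h}.

  \ref{s2} Let $N=N_R(X)$ be maximal among unit vectors $X\in\su(2)$. Some
  element of $G$ sends $X$ to $-X$. So for $U\in\lie t$ we have
  $N_R(X-U)\leqslant N_{2R}(X+U)\leqslant CN_R(X+U)$, and hence
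  $N\leqslant CN_R(X+U)$. By \ref{s1} and Proposition~\ref{prop:nc}, there is an
  $x\in B_R\cap M_0$ where $\lambda\leqslant C/R$ and where \eqref{eq:nc} holds
  for $\lie t+\bR X$. At this point $\ell_1\geqslant\abs{\hat X}\geqslant cN$.

  Use the bases of Lemma~\ref{lem:frame} at $x$. They satisfy
  $N_R(U_i)\leqslant C$, by \eqref{eq:nc}. Thus $\abs{P_{33}(p)}\leqslant C$, and
  \eqref{eq:Cartan} gives $\abs{\nabla P_{33}}\leqslant CN$ on $B_R$. As $N$ is
  bounded below, $\ell_1\ell_2=\abs{P_{33}(x)}\leqslant CRN$. It follows that
  $\ell_2\leqslant CR$, and then
  \begin{equation*}
    cN\leqslant\ell_1\leqslant\lambda\ell_2\ell_3\leqslant CR.
  \end{equation*}
  Since $\ell_3\leqslant N$ throughout $B_R\cap M_0$, the lower bound for
  $\lambda$ follows from \eqref{eq:lambda}.

  \ref{s3} Consider a point $x$ where \ref{s1} holds and where \eqref{eq:nc}
  holds for $\lie t$. For $Y=U+X\in\lie t+\su(2)$, part \ref{s2} and
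  \eqref{eq:lambda} give
  $N_R(X)\leqslant C_\eps\ell_3\norm{X}\leqslant C_\eps\abs{Y}(x)$. Then also
  \begin{equation*}
    N_R(U)\leqslant C_\eps\abs{U}(x)
    \leqslant C_\eps\bigl(\abs{Y}(x)+N_R(X)\bigr)\leqslant C'_\eps\abs{Y}(x).
  \end{equation*}

  \ref{s4} Suppose a bounded component contains a point at distance $D>4R$ from
  $p$. It then contains the ball of radius $D/2$ about that point, which is a
  definite fraction of $B_{2D}$. By \ref{s1} and \eqref{eq:lambda}, we have
  $\ell_3\geqslant cD$ somewhere in this ball. But the maximum principle gives
  $\abs{X}\leqslant N_{2R}(X)\leqslant CR\norm{X}$ on the component. Hence
  $D\leqslant CR$.
\end{proof}

\subsection{A parallel vector field}

The form $\theta$ need not be closed. However, the growth of $v$ along $n$
allows us to approximate it by closed forms.

\begin{lemma}
  \label{lem:primitive}
  For large $R$,
  \begin{equation*}
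    \inf_f\,\mean{\abs{\alpha-df-\theta}}_R\leqslant CR\,\mean{\abs{d\theta}}_{CR},
  \end{equation*}
  where $f$ runs over the smooth invariant functions on $M$.
\end{lemma}

\begin{proof}
  Put $\Omega=G\cdot\overline{B_R}$ and $\eta=\alpha-\theta$. The form $\eta$ is
  basic on $M_0$, with $\abs{\eta}\leqslant\abs{\alpha}$ and $d\eta=-d\theta$. By
  the Hahn-Banach theorem,
  \begin{equation*}
    \inf_f\int_\Omega\abs{\eta-df}=\int_M\eta(\zeta)
  \end{equation*}
  for some measurable vector field $\zeta$ that vanishes off $\Omega$, has
  $\abs{\zeta}\leqslant1$, and satisfies $\int df(\zeta)=0$ for all invariant
  $f$. By averaging and projecting, we may take $\zeta$ invariant and normal to
  the orbits.

  On the simply-connected surface $\Sigma_0$, the form $v\,{*}\zeta^\flat$ is
  then weakly closed. So it equals $d\chi$, for a locally Lipschitz function
  $\chi$ with $\abs{d\chi}\leqslant v$. The principal stratum $\Sigma_0$ is
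  convex in $\Sigma$, so $\chi$ extends continuously to $\Sigma$. Since $v$ is
  continuous and zero on $\partial\Sigma$, the extension has zero derivative
  along each edge. It is therefore constant on the connected set
  $\partial\Sigma$.

  The function $\chi$ is also constant on the unique unbounded component of the
  complement of $\Omega/G$, and we normalise it to be zero there. This component
  meets $\partial\Sigma$, unless the boundary is empty. So $\chi=0$ on
  $\partial\Sigma$. By Lemma~\ref{lem:size}\ref{s4}, the support of $\chi$ is
  compact, with preimage in $B_{CR}$.

  Take $y\in\Sigma_0$ with $\chi(y)\ne0$. Follow the integral curve of $-n$ from
  $y$ for as long as it exists and $\chi\ne0$. By \eqref{eq:n} and
  Lemma~\ref{lem:size}\ref{s2}, we have $v\leqslant v(y)e^{-ct/R}$ at time $t$.
  Either the curve reaches a zero of $\chi$, or it approaches $\partial\Sigma$
  within a compact set. In both cases $\chi$ tends to zero along it. Integrating
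  $\abs{d\chi}\leqslant v$, we obtain
  \begin{equation*}
    \abs{\chi(y)}\leqslant CR\,v(y).
  \end{equation*}

  Finally, apply Stokes' theorem with the functions
  $\operatorname{sign}(\chi)(\abs{\chi}-\delta)_+$, which have compact support in
  $\Sigma_0$, and let $\delta\to0$. This gives
  \begin{equation*}
    \abs[\Big]{\int_{\Sigma_0}\eta(\zeta)\,v\,dA}
    =\abs[\Big]{\int_{\Sigma_0}\eta\wedge d\chi}
    \leqslant CR\int_{\chi\ne0}\abs{d\theta}\,v\,dA.
  \end{equation*}
  The volume of $M$ pushes forward to a constant multiple of $v\,dA$, so the
  result follows.
\end{proof}

We now turn this integral estimate into a pointwise one.

\begin{lemma}
  \label{lem:pointwise}
  There is a constant $b\geqslant2$ with the following property. For large $R$
  and $x\in B_R\cap M_0$, we have $\abs{\theta}(x)\leqslant CR^7$ and
  \begin{equation}
    \label{eq:key}
    \abs{\theta}(x)\leqslant(1+2\eps)\kappa
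    +C_\eps\mean[\big]{(\abs{\theta}-\kappa)_++R\abs{d\theta}}_{bR}
  \end{equation}
  for all $\kappa\geqslant0$ and $0<\eps<1$.
\end{lemma}

\begin{proof}
  Choose $Y\in\lie g$ with $\abs{Y}(x)=1$ and $\xi(Y)=\abs{\theta}(x)$. Let
  $\phi_t$ be its flow on the universal cover $\widetilde M$. Take lifts
  $\tilde x,\tilde p$ of $x,p$ at distance less than $R$. Note that
  $d(\tilde x,\phi_t\tilde x)\leqslant t$ for $t\geqslant0$. For $f$ invariant,
  \eqref{eq:alpha} shows that a primitive $F$ of $\alpha-df$ on $\widetilde M$
  satisfies
  \begin{equation}
    \label{eq:shift}
    F\circ\phi_t=F+t\,\xi(Y).
  \end{equation}

  First take $f=0$. The points $\phi_{j/\xi(Y)}(\tilde p)$, for integers
  $0\leqslant j\leqslant R\xi(Y)$, lie in $B(\tilde x,2R)$, and their values
  under $F$ differ by at least $1$. They project to the compact orbit of $p$,
  near which $\alpha$ is bounded, so their mutual distances are at least some
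  fixed $c>0$. The balls of radius $c/2$ about them are disjoint and have a fixed
  volume. Bishop's inequality gives $R\xi(Y)\leqslant CR^8$, which is the first
  claim.

  Now let $f$ be arbitrary and put $\psi=(\abs{\alpha-df}-\kappa)_+$. For $y$ in
  $A_1=B(\tilde x,\eps R)$ and $y'$ in $A_2=\phi_R(A_1)$, we have
  \begin{equation*}
    F(y')-F(y)\leqslant(1+2\eps)R\kappa+\int_{\gamma_{yy'}}\psi.
  \end{equation*}
  By \eqref{eq:shift}, the mean of the left-hand side over $A_1\times A_2$ is
  $R\abs{\theta}(x)$. So \ref{R:seg} bounds $\abs{\theta}(x)-(1+2\eps)\kappa$ by
  $C_\eps$ times the mean of $\psi$ over $B(\tilde x,4R)$.

  We pass back to $M$ as in the covering lemma of Kapovitch \& Wilking
  \cite{KW}. If one point of $B(x,r)$ has $k$ lifts in $B(\tilde x,r)$, then
  every point of $B(x,r)$ has at least $k$ lifts in $B(\tilde x,3r)$. Hence
  $k\vol B(x,r)\leqslant3^8\vol B(\tilde x,r)$. The mean of $\psi$ over
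  $B(\tilde x,4R)$ is thus at most $3^8$ times its mean over $B(x,4R)$, and so at
  most $C\mean{\psi}_{5R}$. Since
  $\psi\leqslant(\abs{\theta}-\kappa)_++\abs{\alpha-df-\theta}$,
  Lemma~\ref{lem:primitive} gives \eqref{eq:key}.
\end{proof}

\begin{proposition}
  \label{prop:su2}
  If $T^3\times\SU(2)$ acts almost effectively on $M$ and preserves $\Phi$, then
  the Lie algebra of $T^3$ contains a non-zero parallel vector field.
\end{proposition}

\begin{proof}
  We work in the setting above. Put
  \begin{equation*}
    \sigma(R)=\sup_{B_R\cap M_0}\abs{\theta},\qquad
    \rho(R)=\max\{\xi(Y):Y\in\lie g,\ N_R(Y)\leqslant1\}.
  \end{equation*}
  Then $\sigma$ is positive and non-decreasing, and $\rho$ is non-increasing.
  Use \eqref{eq:key} with $\kappa=0$ and $\eps=1/2$, and \eqref{eq:dtheta} with
  $U=0$. By Lemma~\ref{lem:energy} and the Cauchy-Schwarz inequality,
  $\sigma(R)\leqslant C\mean{\abs{\theta}^2}_{bR}^{1/2}$. As $\lie g$ is
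  non-collapsed, $\abs{\theta}\leqslant C_\delta\rho(R)$ on all but $\delta$ of
  $B_{bR}$. Fixing $\delta$ sufficiently small, we get
  \begin{equation*}
    \sigma(R)\leqslant b^{-8}\sigma(bR)+C\rho(R).
  \end{equation*}
  We iterate this inequality. Since $\sigma(R)\leqslant CR^7$, the terms
  $b^{-8j}\sigma(b^jR)$ tend to zero, and we conclude that
  $\sigma(R)\leqslant C\rho(R)$.

  It follows that $\theta$ is bounded and that $\rho$ is bounded away from zero.
  So there are $Y_R\in\lie g$ with $\xi(Y_R)=1$ and $N_R(Y_R)\leqslant C$. A
  limit of these is a bounded field. Let $U$ minimise $m=\sup_M\abs{U}$ among
  elements of $\lie g$ with $\xi(U)=1$. By averaging over the adjoint action, we
  may take $U\in\lie t$.

  At $x\in M_0$ we have $\theta^\sharp=U^\perp/\abs{U^\perp}^2$, where $U^\perp$
  is the component of $U$ orthogonal to $(\ker\xi)\cdot x$.
  Proposition~\ref{prop:orth}, with $\lie h=\ker\xi$, shows that
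  $\abs{\theta-U^\flat/m^2}$ tends to zero in measure. This function is bounded,
  so
  \begin{equation*}
    \mean[\big]{\abs{\theta-U^\flat/m^2}^2}_R\to0.
  \end{equation*}
  Hence $\mean{(\abs{\theta}-1/m)_+}_R\to0$. By \eqref{eq:dtheta} and
  Lemma~\ref{lem:energy}, we also have $R\mean{\abs{d\theta}}_R\to0$.

  Now take $\kappa=1/m$ in \eqref{eq:key}, let $R\to\infty$, and then let
  $\eps\to0$. We find $\abs{\theta}\leqslant1/m$ everywhere on $M_0$. Therefore
  \begin{equation*}
    1=\theta(U)\leqslant\abs{U}/m\leqslant1.
  \end{equation*}
  So $U$ has constant length, and is parallel.
\end{proof}

\section{Four-tori in the symmetry group}
\label{sec:main}

Suppose that $T^4$ acts effectively on $M$ and preserves $\Phi$. Assume that $M$
has no non-zero parallel vector field. By Proposition~\ref{prop:abelian}, the Lie
algebra $\lie t^4$ is its own centraliser in the algebra of all symmetries.

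If there are further symmetries, then the adjoint action of the compact group
$T^4$ has a non-zero weight $\beta$. So there are independent symmetries
$X_1,X_2$ with
\begin{equation*}
  [U,X_1]=\beta(U)X_2,\qquad[U,X_2]=-\beta(U)X_1,\qquad U\in\lie t^4.
\end{equation*}
The kernel $\lie t$ of $\beta$ is the Lie algebra of a subtorus $T^3$. The field
$Z=[X_1,X_2]$ commutes with $\lie t^4$, so it lies in $\lie t^4$. There are three
cases.

If $Z=0$, then $\lie t+\bR X_1+\bR X_2$ is Abelian of dimension five. This is
excluded by Proposition~\ref{prop:abelian}.

Suppose $Z\ne0$ and $\beta(Z)=0$. The constants $\tau(X_a)$ define a linear form
on $\bR X_1+\bR X_2$ that is invariant under $T^4$. So they vanish, and this case
is excluded by Proposition~\ref{prop:heis}.

If $\beta(Z)\ne0$, then $X_1,X_2,Z$ span a simple algebra commuting with
$\lie t$. Were it $\lie{sl}(2,\bR)$, it would contain $H$ and $X\ne0$ with
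$[H,X]=X$. Then $\abs{X}$ would grow exponentially along a flow line of $H$. Such
a curve has constant speed, so this contradicts Proposition~\ref{prop:nc}. The
algebra is therefore $\su(2)$, and we obtain an almost effective action of
$T^3\times\SU(2)$. This is excluded by Proposition~\ref{prop:su2}.

Thus every symmetry lies in $\lie t^4$. When the holonomy equals $\Spin(7)$,
there is no non-zero parallel vector field, and the parallel four-forms are the
constant multiples of $\Phi$. The identity component of the isometry group then
preserves $\Phi$. We have proved the following.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a connected eight-manifold with a complete torsion-free
  $\Spin(7)$-structure $\Phi$ that is preserved by an effective action of $T^4$.
  If some vector field outside the Lie algebra of $T^4$ preserves $\Phi$, then
  $M$ has a non-zero parallel vector field, so its holonomy lies in $G_2$.

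  In particular, if $T^4$ acts effectively by isometries on a complete, connected
  eight-manifold with holonomy $\Spin(7)$, then $T^4$ is the identity component
  of the isometry group. \qed
\end{theorem}

\begin{remark}
  The statement is sharp in three respects. The group $T^4$ occurs, by
  \cite{Cavalleri}. The rank cannot be lowered, since the Bryant-Salamon metric
  \cite{BS} on the spin bundle of $S^4$ has holonomy $\Spin(7)$ and a non-Abelian
  symmetry group of rank three. Finally, $G_2$ cannot be replaced by a smaller
  group: the product of a circle with the Bryant-Salamon metric on
  $S^3\times\bR^4$ has holonomy $G_2$ and an almost effective action of
  $S^1\times\SU(2)^3$.
\end{remark}

\begin{remark}
  Let $N$ be a complete torsion-free $G_2$-manifold whose structure is preserved
  by a four-dimensional Abelian algebra of vector fields.
  Proposition~\ref{prop:abelian}, applied to $S^1\times N$, shows that $N$ has
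  three independent parallel vector fields. Its holonomy therefore lies in
  $\SU(2)$. This explains the observation in \cite{MS-G2} that the known complete
  examples with $T^4$-symmetry have reduced holonomy.
\end{remark}

\end{document}
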